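\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\FOT}{\ensuremath{\mathbf{FOT}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\wcn}{{\dot\sim}}
\newcommand{\vvee}{\mathbin{\backslash\!\!\backslash\!/}}
\newcommand{\eo}{\exists^1}
\newcommand{\ao}{\forall^1}
\newcommand{\con}{\mathrm{con}}
\newcommand{\sq}[1]{\mathsf{#1}}
\newcommand{\rn}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\rl}[3]{\dfrac{#1}{#2}\;{\scriptstyle\mathsf{#3}}}
\newcommand{\KY}{\vdash_{\mathrm{KY}}}

\title{A canonical team for the logic of elementary team properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
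We give a short proof of the completeness theorem of Kontinen and Yang for \FOT, the logic based on team semantics that defines the elementary team properties. The proof reads a model and a team directly off a maximal consistent set, and it needs no normal form, no translation into first-order logic and no compactness theorem. It yields strong completeness for any number of free variables. It also shows that three rules of the original system can be dropped, including the one that introduces a new relation symbol.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we prove the completeness theorem for the team-based logic \FOT\ by a direct construction of a canonical model and a canonical team.

In team semantics, which goes back to Hodges \cite{Hodges} and to V\"a\"an\"anen's dependence logic \cite{Vaananen}, a formula describes a set of assignments. The best known logics of this kind are too expressive to be effectively axiomatized. Kontinen and Yang \cite{KY} isolated a logic, \FOT, that combines the inclusion atoms of Galliani \cite{Galliani} with weak connectives and quantifiers and defines precisely the first-order properties of nonempty teams. They also gave a system of natural deduction for it and proved that
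\begin{equation}\label{main}
\Gamma\models\phi\iff\Gamma\vdash\phi
\end{equation}
whenever $\Gamma$ has countably many free variables \cite[Theorem 4.10 and Corollary 4.11]{KY}. The model theory of \FOT\ and the expressive power of its variants have since been studied in \cite{HPQ,EK}.

The proof of (\ref{main}) in \cite{KY}, which is the only one we know of, is a reduction to first-order logic. A formula is put into prenex form and then rewritten, in six provably correct steps, until all its inclusion atoms have the same right-hand side. A rule designed for this purpose, $\rn{{\subseteq}wI}_R$, replaces these atoms by a new relation symbol. First-order derivations are then simulated in the system, and G\"odel's completeness theorem, together with a translation back into team semantics, gives weak completeness. Strong completeness requires in addition a compactness theorem for open formulas, which is where countability enters. Puljuj\"arvi and Quadrellaro \cite{PQ} later proved compactness without that assumption, using ultraproducts or saturated models.

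The proof given here needs none of these steps. Its starting point is that a maximal consistent set $\Delta$ already describes a team. If $\sq c$ is a sequence of Henkin witnesses, then the atom $\sq c\subseteq\sq x$ says that $\sq c$ is a value of $\sq x$. We therefore take the team of all assignments whose values on finite sequences are approved by $\Delta$ in this sense. What has to be shown is that every approved value is attained. We secure this by adding witnesses for entire assignments along with the usual witnesses for existential formulas, and the consistency of doing so takes a single application of a weakening rule for inclusion atoms. The argument gives (\ref{main}) for all $\Gamma$. It also settles three matters left open in \cite[Section 4]{KY}: strong completeness has a direct proof, the rule $\rn{{\subseteq}wI}_R$ is unnecessary, and the quantifier rules with constant symbols are redundant given those with variables.

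The general method is that of Henkin \cite{Henkin}. For other team-based logics, maximal consistent sets are used by L\"uck \cite{Luck}, and a canonical model by Grilletti \cite{Grilletti}. The idea of assembling a team from its finite projections comes from the compactness proofs in \cite{KY,PQ}, and our witnesses for assignments do syntactically what saturation does in \cite{PQ}. Our contribution is to obtain these projections from the inclusion atoms in $\Delta$ itself.

Section \ref{sec:prel} fixes the semantics, and Section \ref{sec:system} presents the rules and proves them sound. Completeness is proved in Section \ref{sec:compl}, with Zorn's lemma as the only outside result. Section \ref{sec:app} draws some consequences. The further results of \cite{KY} on the downward closed logic $\FOT^\downarrow$ and on dependence logic are not considered here.

\section{Preliminaries}\label{sec:prel}

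Fix a first-order vocabulary $\LL$ with equality and an infinite set $V$ of variables, both of arbitrary cardinality. Sans-serif letters denote finite sequences, and equalities, quantifiers and maps are applied to sequences componentwise. The formulas of \FOT\ are
\[
\phi::=\lambda\mid\sq x\subseteq\sq y\mid\wcn\phi\mid\phi\wedge\phi\mid\phi\vvee\phi\mid\eo x\phi\mid\ao x\phi,
\]
where $\lambda$ is a first-order atom and $\sq x,\sq y$ are nonempty sequences of variables of equal length.

Models are nonempty (see Remark \ref{two} for models with at least two elements). A \emph{team} $X$ of a model $M$ is a set of assignments into $M$ with a common domain. We write $X[\sq x]=\{s(\sq x)\mid s\in X\}$ and, for $b\in M$, $X(b/x)=\{s(b/x)\mid s\in X\}$. Satisfaction is defined by the following clauses:
\begin{itemize}
\item $M\models_X\lambda$ iff every $s\in X$ satisfies $\lambda$ in $M$;
\item $M\models_X\sq x\subseteq\sq y$ iff $X[\sq x]\subseteq X[\sq y]$;
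\item $M\models_X\wcn\phi$ iff $X=\emptyset$ or $M\not\models_X\phi$;
\item $M\models_X\phi\wedge\psi$ iff $M\models_X\phi$ and $M\models_X\psi$;
\item $M\models_X\phi\vvee\psi$ iff $M\models_X\phi$ or $M\models_X\psi$;
\item $M\models_X\eo x\phi$ iff $M\models_{X(b/x)}\phi$ for some $b\in M$;
\item $M\models_X\ao x\phi$ iff $M\models_{X(b/x)}\phi$ for all $b\in M$.
\end{itemize}
We write $\Gamma\models\phi$ if every team, of any model, that satisfies $\Gamma$ also satisfies $\phi$.

The formula $\bot:=\eo x\,\wcn(x=x)$ holds only in the empty team. For a term $t$ not containing $x$, the formula $\con(t):=\eo x(x=t)$ says that $t$ is constant on the team. We let $\con(\sq t)$ be the conjunction of the formulas $\con(t_i)$.\footnote{In \cite{KY} this formula is written ${=}(\sq t)$ and defined as $\eo\sq x(\sq x=\sq t)$. The two forms are interderivable by the rules for $\wedge$, $=$ and $\eo$.} As in \cite{KY}, closed terms inside an inclusion atom are an abbreviation: for instance, $\sq a\subseteq\sq x$ with $\sq a$ a sequence of constant symbols stands for $\eo\sq z(\sq z=\sq a\wedge\sq z\subseteq\sq x)$. Whenever we write $\phi(\sq t/\sq x)$, it is understood that no variable is captured and that only variables and closed terms are substituted into inclusion atoms.

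Three facts are immediate by induction on formulas. The empty team satisfies every formula. Satisfaction is \emph{local}, that is, it depends only on the restriction of the team to the free variables of the formula. Finally,
\begin{equation}\label{subst}
M\models_X\phi(\sq t/\sq x)\iff M\models_Y\phi,\qquad\text{where }Y=\{s(s(\sq t)/\sq x)\mid s\in X\}.
\end{equation}

\section{The deduction system of \FOT}\label{sec:system}

In this section, we recall the rules of \cite{KY}, verify that they are sound, and derive two facts about atoms.

\begin{defn}\label{system}
Our system has the assumption rule, the usual introduction and elimination rules for $\wedge$ and $\vvee$, and the rules displayed below. A finite context $\Gamma$ is suppressed throughout, so that a line $\phi$ stands for $\Gamma\vdash\phi$ and a line $\phi\vdash\psi$ stands for $\Gamma,\phi\vdash\psi$.
{\allowdisplaybreaks
\begin{gather*}
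\rl{\phi\vdash\bot}{\wcn\phi}{\wcn I}\qquad
\rl{\phi\quad\wcn\phi}{\psi}{\wcn E}\qquad
\rl{\wcn\phi\vdash\bot}{\phi}{RAA}\\[1ex]
\rl{}{t=t}{{=}I}\qquad
\rl{t=t'\quad\phi(t/x)}{\phi(t'/x)}{{=}Sub}\qquad
\rl{}{\con(a)}{conI}\qquad
\rl{\con(\sq t)}{\con(f\sq t)}{conI}\\[1ex]
\rl{\phi(t/x)\quad\con(t)}{\eo x\phi}{\eo I}\qquad
\rl{\eo x\phi\qquad\phi(u/x),\con(u)\vdash\psi}{\psi}{\eo E}\\[1ex]
\rl{\con(u)\vdash\phi(u/x)}{\ao x\phi}{\ao I}\qquad
\rl{\ao x\phi\quad\con(t)}{\phi(t/x)}{\ao E}\\[1ex]
\rl{}{\sq x\subseteq\sq x}{Id}\qquad
\rl{\sq x\subseteq\sq y\quad\sq y\subseteq\sq z}{\sq x\subseteq\sq z}{Tr}\qquad
\rl{x_1\dots x_n\subseteq y_1\dots y_n}{x_{i_1}\dots x_{i_k}\subseteq y_{i_1}\dots y_{i_k}}{Pro}\\[1ex]
\rl{\sq x\subseteq\sq y\quad\alpha(\sq y/\sq z)}{\alpha(\sq x/\sq z)}{Cmp}\qquad
\rl{\con(\sq x)\quad\sq y\subseteq\sq z}{\sq{xy}\subseteq\sq{xz}}{W_{con}}\qquad
\rl{\con(\sq x)\quad\sq x\subseteq\sq y}{\eo\sq z(\sq{zx}\subseteq\sq{wy})}{W_{\eo}}\\[1ex]
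\rl{\wcn\lambda(\sq x)\qquad\sq a\subseteq\sq x,\,\wcn\lambda(\sq a)\vdash\psi}{\psi}{\wcn\lambda E}\qquad
\rl{\wcn\,\sq x\subseteq\sq y\qquad\sq a\subseteq\sq x,\,\wcn\,\sq a\subseteq\sq y\vdash\psi}{\psi}{\wcn{\subseteq}E}
\end{gather*}}%
In \rn{conI}, $a$ is a constant symbol and $f$ a function symbol. In \rn{Pro}, the indices may be permuted and repeated. In \rn{Cmp}, the formula $\alpha$ contains neither $\wcn$ nor $\subseteq$, and its free variables are among $\sq z$. The variable $u$, the variables $\sq z$ in \rn{W_{\eo}} and the constant symbols $\sq a$ are fresh, and fresh symbols are always available.

We write $\Gamma\vdash\phi$ if $\Gamma_0\vdash\phi$ is derivable for some finite $\Gamma_0\subseteq\Gamma$, and we call $\Gamma$ \emph{consistent} if $\Gamma\nvdash\bot$.
\end{defn}

Weakening is admissible, by renaming fresh symbols, and cut follows from the rules for $\vvee$. We use both without comment.

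The full system of \cite{KY}, whose consequence relation we denote by $\KY$, has three more rules. Two are the variants of \rn{\eo E} and \rn{\ao I} in which $u$ is replaced by a fresh constant symbol and $\con(u)$ is omitted. The third is $\rn{{\subseteq}wI}_R$, which infers $\Gamma,\phi(\sq v)\vdash\bot$ from $\Gamma,\eo\sq zR\sq z,\phi(R)\vdash\bot$. Here $\Gamma$ is a set of sentences without $R$, the sentence $\phi(R)$ contains neither $\subseteq$ nor the variables $\sq v$ and applies $R$ only to variables, and $\phi(\sq v)$ results from $\phi(R)$ on replacing each $R\sq x$ by $\sq x\subseteq\sq v$.

\begin{prop}[Soundness]\label{sound}
If $\Gamma\KY\phi$, then $\Gamma\models\phi$.
\end{prop}

\begin{proof}
It suffices to consider a nonempty team $X$. On such a team the connectives are classical. The rules for identity and quantifiers follow from locality and (\ref{subst}), a fresh variable or constant symbol being given the value of the quantified variable. The rules \rn{conI}, \rn{Id}, \rn{Tr}, \rn{Pro} and \rn{W_{con}} are immediate.

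For \rn{Cmp}, a formula without $\wcn$ and $\subseteq$ is preserved under subteams, so it remains true when the set of values of $\sq z$ shrinks from $X[\sq y]$ to $X[\sq x]$. For \rn{W_{\eo}}, choose $s\in X$ such that $s(\sq y)$ is the constant value of $\sq x$, and give $\sq z$ the value $s(\sq w)$. For \rn{\wcn\lambda E} and \rn{\wcn{\subseteq}E}, interpret $\sq a$ as a member of $X[\sq x]$ that violates the atom.

For $\rn{{\subseteq}wI}_R$, let $X$ satisfy $\Gamma$ and $\phi(\sq v)$, and interpret $R$ as $X[\sq v]$. In the evaluation of the sentence $\phi(R)$, each atom $R\sq x$ is reached with $\sq x$ constant, and it then has the same truth value as $\sq x\subseteq\sq v$. So $X$ satisfies $\Gamma$, $\eo\sq zR\sq z$ and $\phi(R)$, contrary to the premise.
\end{proof}

The two kinds of atoms can be handled together. We write an atom as $\theta(\sq x)$, where $\sq x$ is nonempty and $\theta(\sq z)$ is either a first-order atom with variables among $\sq z$, or the atom $\sq z\subseteq\sq y$ with $\sq y$ held fixed. The next lemma corresponds to \cite[Proposition 4.6(ii),(v)]{KY}.

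\begin{lem}\label{atoms}
Let $\theta(\sq x)$ be an atom and $\sq z$ a sequence of fresh variables. Then
\begin{enumerate}
\item[(i)] $\sq u\subseteq\sq x,\ \theta(\sq x)\vdash\theta(\sq u)$;
\item[(ii)] $\wcn\theta(\sq x)\vdash\eo\sq z(\sq z\subseteq\sq x\wedge\wcn\theta(\sq z))$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (i) is \rn{Cmp} or \rn{Tr}. For item (ii), by \rn{\wcn\lambda E} or \rn{\wcn{\subseteq}E} we may assume $\sq a\subseteq\sq x$ and $\wcn\theta(\sq a)$ for fresh constant symbols $\sq a$. Applying \rn{\eo E} to the abbreviation $\sq a\subseteq\sq x$, we may also assume $\con(\sq u)$, $\sq u=\sq a$ and $\sq u\subseteq\sq x$ for fresh variables $\sq u$. Now $\theta(\sq u)$ would give $\theta(\sq a)$, by \rn{{=}Sub} for a first-order atom and by \rn{\eo I} for an inclusion atom. Hence $\wcn\theta(\sq u)$, and \rn{\eo I} gives the conclusion.
\end{proof}

\section{Completeness}\label{sec:compl}

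In this section, we show that every consistent set is satisfied by a nonempty team.

Our witnesses will be new variables, which we call \emph{names}. Adding variables does not affect consistency, because a derivation is finite and its new variables can be renamed into $V$. Given a set $C$ of names, a \emph{$C$-formula} is an $\LL$-formula with free variables in $V\cup C$ and bound variables in $V$. A name is thus never captured in a substitution. As usual, the classical rules for the connectives imply that a maximal consistent set of $C$-formulas contains every $C$-formula derivable from it, contains exactly one of $\phi$ and $\wcn\phi$, and respects $\wedge$ and $\vvee$.

Item (c) of the following lemma is the one addition to Henkin's construction. It provides a whole assignment $r$ through each value $\sq c$ of $\sq x$.

\begin{lem}[Witnesses]\label{witness}
For every consistent set $\Gamma$ there are a nonempty set $C$ of names and a maximal consistent set $\Delta\supseteq\Gamma$ of $C$-formulas such that:
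\begin{enumerate}
\item[(a)] $\con(c)\in\Delta$ for all $c\in C$;
\item[(b)] if $\eo x\phi\in\Delta$, then $\phi(c/x)\in\Delta$ for some $c\in C$;
\item[(c)] if $(\sq c\subseteq\sq x)\in\Delta$ with $\sq c$ from $C$, then there is a map $r:V\to C$ such that $(r(\sq y)\sq c\subseteq\sq{yx})\in\Delta$ for all sequences $\sq y$ from $V$.
\end{enumerate}
\end{lem}

\begin{proof}
We build increasing sets $C_n$ of names and maximal consistent sets $\Delta_n$ of $C_n$-formulas containing $\con(c)$ for all $c\in C_n$. Let $C_0=\emptyset$, and let $\Delta_0$ extend $\Gamma$, by Zorn's lemma. Given $\Delta_n$, we associate with its members the following blocks of formulas, each block having new names of its own:
\begin{itemize}
\item with $\eo x\phi$, the formulas $\con(d)$ and $\phi(d/x)$, for a new name $d$;
\item with $\sq c\subseteq\sq x$, where $\sq c$ is from $C_n$, all formulas $\con(r(v))$ and $r(\sq y)\sq c\subseteq\sq{yx}$ with $v$ and $\sq y$ from $V$, for distinct new names $r(v)$, $v\in V$.
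\end{itemize}

We claim that a block can be consistently added to any consistent $\Sigma\supseteq\Delta_n$ in which its new names do not occur. For the first kind of block this is \rn{\eo E}. For the second, a derivation of $\bot$ would mention $r(v)$ for only finitely many $v$. List these as $\sq y$, without repetition. By \rn{Pro}, the inclusion atoms used from the block all follow from $r(\sq y)\sq c\subseteq\sq{yx}$, so that
\[
\Sigma,\ \con(r(\sq y)),\ r(\sq y)\sq c\subseteq\sq{yx}\ \vdash\ \bot.
\]
But $\Sigma\vdash\eo\sq z(\sq{zc}\subseteq\sq{yx})$ by \rn{W_{\eo}}, and hence $\Sigma\vdash\bot$ by \rn{\eo E}. This proves the claim.

A derivation involves only finitely many blocks, so $\Delta_n$ together with all the blocks is consistent. Let $C_{n+1}$ consist of $C_n$ and the new names, and extend this consistent set to a maximal consistent set $\Delta_{n+1}$ of $C_{n+1}$-formulas. Then $C=\bigcup_nC_n$ and $\Delta=\bigcup_n\Delta_n$ are as required. The set $C$ is nonempty by (b), since $\eo x(x=x)$ is derivable by \rn{{=}I}, \rn{conI} and \rn{\eo I} with a fresh constant symbol.
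\end{proof}

Fix such $C$ and $\Delta$. The \emph{canonical model} $M$ is the usual one. Its elements are the classes $[c]$ of names under the relation $(c=d)\in\Delta$, and
\[
[\sq c]\in R^M\iff R\sq c\in\Delta,\qquad\quad f^M([\sq c])=[d]\iff(d=f\sq c)\in\Delta,
\]
with constant symbols treated as $0$-ary function symbols. The identity rules make this well defined. Each $f^M$ is total by (b), since (a) and \rn{conI} put $\con(f\sq c)$, that is, $\eo x(x=f\sq c)$, into $\Delta$. By induction on terms, $t^M([\sq c])=[d]$ iff $(d=t(\sq c))\in\Delta$. Hence, for first-order atoms,
\begin{equation}\label{fo}
M\models\lambda([\sq c])\iff\lambda(\sq c)\in\Delta.
\end{equation}

For a nonempty sequence $\sq x$ from $V\cup C$, put
\[
\Delta[\sq x]=\{[\sq c]\mid(\sq c\subseteq\sq x)\in\Delta\}.
\]
By \rn{{=}Sub}, the condition on $\sq c$ does not depend on the choice of representatives. The \emph{canonical team} is
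\[
X=\{s:V\cup C\to M\mid s(c)=[c]\text{ for all }c\in C,\text{ and }s(\sq x)\in\Delta[\sq x]\text{ for all }\sq x\}.
\]

\begin{lem}[Projections]\label{proj}
$X[\sq x]=\Delta[\sq x]$ for all $\sq x$, and $X\neq\emptyset$.
\end{lem}

\begin{proof}
By definition $X[\sq x]\subseteq\Delta[\sq x]$. Conversely, let $(\sq c\subseteq\sq x)\in\Delta$. Take $r$ as in (c), and extend it by the identity on $C$. Then
\begin{equation}\label{row}
(r(\sq w)\sq c\subseteq\sq{wx})\in\Delta\qquad\text{for all sequences $\sq w$ from }V\cup C.
\end{equation}
Indeed, (c) gives this for the part of $\sq w$ that lies in $V$, the names in $\sq w$ can be prefixed to both sides by (a) and \rn{W_{con}}, and \rn{Pro} restores the order.

Projecting (\ref{row}) gives $(r(\sq w)\subseteq\sq w)\in\Delta$, so the assignment $s(v)=[r(v)]$ belongs to $X$. Taking $\sq w=x_i$ and projecting gives $(r(x_i)c_i\subseteq x_ix_i)\in\Delta$. Since $x_i=x_i$ is derivable, \rn{Cmp} yields $(r(x_i)=c_i)\in\Delta$. Thus $s(\sq x)=[\sq c]$, as required.

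Finally, for any name $c$ we have $[c]\in\Delta[c]=X[c]$ by \rn{Id}, so $X\neq\emptyset$.
\end{proof}

\begin{lem}[Truth]\label{truth}
For every $C$-formula $\phi$, we have $M\models_X\phi$ iff $\phi\in\Delta$.
\end{lem}

\begin{proof}
We use induction on the number of connectives and quantifiers in $\phi$.

Let $\phi$ be an atom $\theta(\sq x)$. By Lemma \ref{proj}, together with (\ref{fo}) if the atom is first-order,
\[
M\models_X\theta(\sq x)\iff\theta(\sq c)\in\Delta\text{ for all $\sq c$ from $C$ with }(\sq c\subseteq\sq x)\in\Delta.
\]
If $\theta(\sq x)\in\Delta$, the right-hand side holds by Lemma \ref{atoms}(i). Otherwise $\wcn\theta(\sq x)\in\Delta$, and the right-hand side fails by Lemma \ref{atoms}(ii) and (b).

The cases of $\wedge$, $\vvee$ and $\wcn$ are immediate, the last because $X\neq\emptyset$.

For the quantifiers, note that every element of $M$ is the constant value $[c]$ of a name $c$ on $X$. By (\ref{subst}) and the induction hypothesis,
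\[
M\models_{X([c]/x)}\psi\iff M\models_X\psi(c/x)\iff\psi(c/x)\in\Delta.
\]
By (a), (b) and \rn{\eo I}, the last condition holds for some $c$ iff $\eo x\psi\in\Delta$. If $\ao x\psi\in\Delta$, it holds for all $c$, by (a) and \rn{\ao E}. Conversely, if it holds for all $c$, then $\wcn\eo x\wcn\psi\in\Delta$ by (b), and $\ao x\psi\in\Delta$ follows by \rn{\eo I}, \rn{\wcn E}, \rn{RAA} and \rn{\ao I}.
\end{proof}

\begin{theorem}[Strong completeness]\label{complete}
For every set $\Gamma\cup\{\phi\}$ of \FOT-formulas,
\[
\Gamma\models\phi\iff\Gamma\vdash\phi\iff\Gamma\KY\phi.
\]
\end{theorem}

\begin{proof}
If $\Gamma\vdash\phi$, then $\Gamma\KY\phi$, and this implies $\Gamma\models\phi$ by Proposition \ref{sound}. If $\Gamma\nvdash\phi$, then $\Gamma\cup\{\wcn\phi\}$ is consistent by \rn{RAA}. Extend it to $\Delta$ by Lemma \ref{witness}. By Lemma \ref{truth}, the canonical team satisfies $\Gamma$ but not $\phi$.
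\end{proof}

\begin{rmk}\label{two}
The preliminaries of \cite{KY} assume that models have at least two elements. This makes the sentence $\delta=\eo x\eo y\,\wcn(x=y)$ valid, although it is not derivable, since Proposition \ref{sound} covers one-element models. Under that convention $\delta$ must therefore be added as an axiom. Completeness then follows by applying Theorem \ref{complete} to $\Gamma\cup\{\delta\}$.
\end{rmk}

\section{Compactness and elementary team properties}\label{sec:app}

In this section, we recover the semantic results about \FOT\ on which the original proof relied. None of them was used above. The first is a special case of the compactness theorem of \cite{PQ}.

\begin{cor}
If every finite subset of a set $\Gamma$ of \FOT-formulas is satisfied by a nonempty team of some model, then so is $\Gamma$.
\end{cor}

\begin{proof}
By soundness $\Gamma\nvdash\bot$, and so $\Gamma\not\models\bot$ by Theorem \ref{complete}.
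\end{proof}

The second shows that the logic just axiomatized is the logic of elementary team properties. The translations are those of \cite[Theorems 3.1 and 3.2]{KY}, applied without first passing to a normal form.

\begin{prop}
Let $\sq v$ be a sequence of $k\geq1$ distinct variables and $R$ a new $k$-ary relation symbol. For every \FOT-formula $\phi(\sq v)$ there is a first-order $\LL\cup\{R\}$-sentence $\gamma$, and for every such $\gamma$ there is an \FOT-formula $\phi(\sq v)$, such that for all $M$ and all nonempty teams $X$,
\[
M\models_X\phi\iff(M,X[\sq v])\models\gamma.
\]
\end{prop}

\begin{proof}
We may assume that the variables $\sq v$ are never bound in the given formula, and that a given $\gamma$ applies $R$ only to variables. In both directions, exchange $\wcn,\vvee,\eo,\ao$ with $\neg,\vee,\exists,\forall$. To pass from $\gamma$ to $\phi$, replace $R\sq x$ by $\sq x\subseteq\sq v$. To pass from $\phi$ to $\gamma$, replace $\lambda$ by $\forall\sq v(R\sq v\to\lambda)$ and $\sq x\subseteq\sq y$ by
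\[
\forall\sq v\big(R\sq v\to\exists\sq v'(R\sq v'\wedge\sq x=\sq y(\sq v'/\sq v))\big),
\]
with $\sq v'$ fresh. Let $\psi$ and $\beta$ be corresponding subformulas, and let $\sq u$ list the variables bound above them. Then $M\models_{X(\sq b/\sq u)}\psi$ iff $(M,X[\sq v])\models\beta(\sq b/\sq u)$, for all $\sq b$ from $M$. For atoms this is the definition of satisfaction. The induction steps are immediate because $X\neq\emptyset$.
\end{proof}

\section{Conclusion and open problems}

We have proved strong completeness for \FOT\ by one canonical construction. The construction accounts for each rule on inclusion atoms. The rule \rn{W_{\eo}} supplies the assignments of the team, and \rn{Id} makes the team nonempty. The rules \rn{Pro}, \rn{W_{con}} and \rn{Cmp} give it the intended projections, and \rn{Cmp}, \rn{Tr} and the two rules for negated atoms give the atoms their intended truth values.

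We have not determined whether the rules of Definition \ref{system} are independent. Also, the rule $\rn{{\subseteq}wI}_R$ has been eliminated here by a semantic argument, and it would be interesting to know how much its elimination can lengthen a derivation.

\end{document}
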